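# Sustained and transient multiscale energy transfers in a forced two-DOF system with a grounded nonlinear energy sink

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper determines when the modulated responses of a forced oscillator with a light grounded nonlinear energy sink (NES) last for all time. The analysis keeps every harmonic of the NES. On a single stable branch, sustained beats are impossible if the dissipated power increases with amplitude, and they occur for suitable forcing if it decreases somewhere on a sufficiently long branch. For a bistable NES at large detuning, an energy balance decides whether the response from rest is a transient relaxation oscillation, a sustained one, or a modulation pinned at a fold. The balance contains the area of a hysteresis loop, multiplied by the sign of the detuning. For a nearly tuned NES, we prove that the original equations have sustained relaxation oscillations at arbitrarily large positive detuning, over the whole range of linear damping that gives a fold. For stiff coupling, we obtain an explicit threshold for beats, which the third harmonic changes at leading order.

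# 1. Introduction

A nonlinear energy sink is a light nonlinear attachment that absorbs vibration over a wide frequency band [1]. Under harmonic forcing it can produce a strongly modulated response, in which its amplitude jumps repeatedly between two branches. A designer needs to know whether such a response will last.

The usual tool is complexification-averaging [2]. With it, Starosvetsky and Gendelman [3] obtained a necessary condition for strong modulation from folded singularities, and decided existence by computing a return map. Gourc et al. [4] used this approach in design and experiments, and Kong et al. [5] treated nonlinear damping. Bergeot [6] derived a scaling law for the passage through a fold. More recently, Gourc et al. [7] used singularity theory to design a sink with nonlinear damping. These analyses work with a harmonically truncated slow flow.

For the grounded NES considered here, Huang et al. [8] described the critical manifold. Huang and Yang [9] then associated a point, an interval and a hysteresis loop of that manifold with three steady states: stationary oscillations, nonlinear beats and relaxation oscillations. Their classification rests on a formal expansion, two assumptions and finite-time simulations. It gives no criterion for a modulation to persist.

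The present work supplies such criteria and proves them for the untruncated equations.

- Theorems 1 and 2 decide the existence of sustained beats. Corollary 1 gives an explicit threshold.
- Theorem 3 decides the fate of relaxation oscillations started from rest. It includes a regime absent from [9].
- Theorem 4 verifies all the hypotheses for a nearly tuned NES.

To our knowledge, these criteria are new, as is the proof of sustained relaxation oscillations for the untruncated forced system. The tools are classical: averaging along attracting fast motions [10, 11], Bendixson's area argument, and invariant manifold theory.

Section 2 gives the model and Section 3 the multiple time scale analysis. Section 4 classifies the oscillations. Section 5 treats the energy transfers, and Section 6 concludes.

# 2. Model

The dimensionless equations of [9] are

$$\begin{cases}\ddot x_1+x_1+\varepsilon H=\varepsilon A\cos\omega\tau,\\ \ddot x_2+kx_2^3+\lambda x_2^2\dot x_2=F,\end{cases}\tag{1}$$

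with

$$F=k_2(x_1-x_2)+\lambda_2(\dot x_1-\dot x_2),\qquad H=\lambda_1\dot x_1+F,\qquad \omega=1+\nu,\quad \nu=\varepsilon\sigma .$$

Here $\varepsilon$ is the mass ratio, $A,k,k_2,\lambda_2>0$, and $\lambda,\lambda_1\ge0$. With $j=\sqrt{-1}$, the complex amplitude $a=(x_1-j\dot x_1)e^{-j\omega\tau}$ satisfies exactly

$$\dot a=-j\nu a+j\varepsilon(H-A\cos\omega\tau)e^{-j\omega\tau}.\tag{2}$$

We call $r=|a|$ the envelope.

The NES stays bounded whenever the primary system does. Put $y=x_2$, $p=k_2x_1+\lambda_2\dot x_1$, and

$$V=\tfrac12\dot y^2+\tfrac12k_2y^2+\tfrac14ky^4+\tfrac12\lambda_2\left(y\dot y+\tfrac12\lambda_2y^2+\tfrac14\lambda y^4\right).$$

This function is positive definite, and

$$\dot V=-\tfrac12\lambda_2(\dot y^2+k_2y^2+ky^4)-\lambda y^2\dot y^2+p\left(\dot y+\tfrac12\lambda_2y\right).\tag{3}$$

Hence, for any bound on $|p|$, a large sublevel set $\mathcal B$ of $V$ is compact, absorbing and forward invariant.

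For comparison, the first-harmonic model, with $c=\lambda_2-jk_2$, is

$$\dot a=-j\nu a-\tfrac{\varepsilon}{2}\left[jA+\lambda_1a+c(a-b)\right],\qquad 2\dot b=ca-\left[c+j+\tfrac14(\lambda-3jk)|b|^2\right]b.\tag{4}$$

All statements concern Eq. (1) unless Eq. (4) is named.

# 3. Multiple time scale analysis

## 3.1. Branches and their impedance

Freezing the primary motion at $x_1=r\cos t$, where $t=\omega\tau+\arg a$, gives

$$\ddot y+(\lambda_2+\lambda y^2)\dot y+k_2y+ky^3=r(k_2\cos t-\lambda_2\sin t).\tag{5}$$

A *stable branch* is a continuous family of $2\pi$-periodic solutions of Eq. (5) whose Floquet multipliers lie inside the unit circle. It is indexed by $r$ in an interval $I$ that is open in $[0,\infty)$.

By the implicit function theorem, a stable branch is analytic in $r$. If $0\in I$, the same theorem with parameter $a$ gives smoothness in $a$ at $a=0$. The distance of the NES from a branch is measured at the current values of $r$ and $t$.

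On a branch, define the impedance

$$h(r)=\frac1{j\pi r}\int_0^{2\pi}He^{-jt}\,dt=\frac{D(r)}{r^2}+jK(r).\tag{6}$$

Let $\langle\cdot\rangle$ denote the mean over a period, so that $D=2\langle H\dot x_1\rangle$. The second equation of (1) gives $\langle F\dot y\rangle=\lambda\langle y^2\dot y^2\rangle$. Therefore

$$D(r)=\lambda_1r^2+2\lambda_2\langle(\dot x_1-\dot y)^2\rangle+2\lambda\langle y^2\dot y^2\rangle .\tag{7}$$

Thus $\varepsilon D/2$ is the dissipated power. It is positive for $r>0$, because $y=r\cos t+\text{const}$ does not solve Eq. (5).

The mean of $jHe^{-j\omega\tau}$ on a branch is $-ha/2$. On the slow time $\varepsilon\tau$, Eq. (2) therefore has the averaged field

$$v(a)=-j\sigma a-\tfrac12h(|a|)a-\tfrac j2A,\qquad \operatorname{div}v=-\frac{D'(r)}{2r}.\tag{8}$$

**Definition.** The NES is *bistable* on $[0,\bar r)$ if there are folds $0<r_-<r_+<\bar r$ and two distinct stable branches, L on $[0,r_+)$ and U on $(r_-,\bar r)$, such that:

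- L attracts every solution of Eq. (5) when $r<r_-$;
- U attracts every solution of Eq. (5) when $r>r_+$.

## 3.2. A convergence lemma

We use the following form of the Poincaré–Bendixson theorem [12]. In a planar flow with isolated equilibria, every point of a compact internally chain recurrent set is an equilibrium, lies on a periodic orbit, or lies on a closed chain of orbits joining equilibria.

**Lemma 1.** *Let $v$ be a smooth planar field with negative divergence, isolated equilibria and no invariant simple closed curve. Let $Q$ be a compact subset of its domain. If $\theta>0$ is small and $\tilde v$ is sufficiently $C^1$-close to $v$ near $Q$, then every forward orbit of $P=\mathrm{id}+\theta\tilde v$ contained in $Q$ converges to a fixed point.*

*Proof.* Suppose that there are nonconvergent orbits for a sequence with $\theta\to0$ and $\tilde v\to v$. Their limit sets are invariant and internally chain recurrent, and the steps of $P$ tend to zero. Also, $P^{\lfloor t/\theta\rfloor}$ tends to the time-$t$ flow of $v$.

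A Hausdorff limit of these sets is therefore connected, invariant and internally chain recurrent for the flow. By the quoted theorem it is a single equilibrium. So the orbits eventually stay in an arbitrarily small disc about that equilibrium.

In this disc the successive differences $d_n$ of an orbit satisfy

$$d_{n+1}=[\mathrm{Id}+\theta(M+E_n)]d_n,$$

where $M$ is the Jacobian of $v$ at the equilibrium and the $E_n$ are uniformly small. If both eigenvalues of $M$ have negative real part, $d_n$ decays geometrically.

Otherwise the eigenvalues are real, with $m_2<0\le m_1$. In eigencoordinates, each of the cones $\pm d^{(1)}\ge|d^{(2)}|$ is forward invariant. If $d_n$ enters one of them, the first coordinate of the orbit is monotone and bounded, so $\sum|d_n|<\infty$. If it never does, then $|d_n^{(1)}|<|d_n^{(2)}|$ and $d_n^{(2)}$ decays geometrically. In every case the orbit converges, which is a contradiction. ∎

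## 3.3. Balance over one beat

Fix $R>0$, and put

$$s=\operatorname{sgn}\sigma,\qquad A=R|\sigma|(2+\nu).$$

By *large detuning* we mean $|\sigma|\ge\sigma_0$ and $|\nu|\le\nu_0$, for suitable constants $\sigma_0,\nu_0>0$. The symbol $o(1)$ refers to $|\sigma|^{-1}+|\nu|\to0$. No relation between these two small quantities is needed.

The variable $\xi=x_1+sR\cos\omega\tau$ is the free part of the primary motion, and it obeys $\ddot\xi+\xi=-\varepsilon H$. Write

$$z=(\xi-j\dot\xi)e^{-j\omega\tau}=s\rho e^{-js\phi}.$$

Then

$$\dot z=-j\nu z+j\varepsilon He^{-j\omega\tau},\qquad a=z-sR+O(\nu).\tag{9}$$

Up to $O(\nu)$, the envelope is therefore

$$r(\phi)=\left(R^2+\rho^2-2R\rho\cos\phi\right)^{1/2}.\tag{10}$$

A *beat* is the passage of $\phi$ between consecutive multiples of $2\pi$. The state of rest has $\rho=R$ and $\phi=0$.

We consider two situations.

- **(I)** The interval $[|R-\rho|,R+\rho]$ lies in the domain of one stable branch, and the NES starts the beat sufficiently near it.
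- **(II)** The NES is bistable, $|R-\rho|<r_-$ and $r_+<R+\rho<\bar r$. The NES starts anywhere in $\mathcal B$.

In (I), the *route* is the given branch. In (II), it is L until $r$ rises to $r_+$, then U until $r$ falls to $r_-$, and then L again. A beat along the latter route is a *relaxation cycle*. With $h$ evaluated along the route, put

$$\Gamma(\rho)=\frac1{2\pi}\int_0^{2\pi}h\,\left(\rho^2-R\rho e^{js\phi}\right)d\phi .$$

**Lemma 2.** *Let a beat start with $\rho=\rho_n$ in a compact interval of positive values on which (I) or (II) holds. At large detuning, the NES is within $o(1)$ of the route outside a fraction $o(1)$ of the beat, and also at its end. Uniformly in $\rho_n$, the next value $\rho_{n+1}$ and the duration $T$ satisfy*

$$\rho_{n+1}^2-\rho_n^2=-\frac{2\pi}{|\sigma|}\left[\operatorname{Re}\Gamma(\rho_n)+o(1)\right],\qquad \frac{2\pi}{\varepsilon T}=\left|\sigma+\frac{\operatorname{Im}\Gamma(\rho_n)}{2\rho_n^2}\right|+o(1).\tag{11}$$

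*Proof. Step 1: freezing.* By Eq. (3), $H$ is bounded. Eq. (9) gives $\dot\rho=O(\varepsilon)$ and $\dot\phi=|\nu|+O(\varepsilon)$. Hence $T=2\pi|\nu|^{-1}(1+o(1))$, and $\rho$ varies by $O(1/|\sigma|)$ during the beat.

Also $\dot a=O(\nu)$. By Gronwall's inequality, on any time window of fixed length the NES is within $O(\nu)$ of a solution of Eq. (5) with $r$ frozen.

*Step 2: tracking.* A compact part of a stable branch is uniformly exponentially stable. There are thus $d>0$ and a window length over which Eq. (5) at least halves any distance not exceeding $d$. The true distances at the ends of successive windows satisfy

$$e_{i+1}\le \tfrac12e_i+O(\nu).$$

So $e_i\le2^{-i}d+O(\nu)$, with a comparable bound inside each window. This proves the tracking statement in (I).

*Step 3: jumps.* In (II), fix a small $\eta>0$. An exponentially stable solution that attracts all solutions does so uniformly for compact sets of initial states, phases and parameters. Hence the NES comes near L in bounded time at the start of the beat.

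By Step 2 it follows L until $r=r_+-\eta$. When $r=r_++\eta$ it is still in $\mathcal B$, so it comes near U in a time depending only on $\eta$. It follows U until $r=r_-+\eta$, and is captured by L in the same way at $r=r_--\eta$.

Since $dr/d\phi\ne0$ at the folds, the excluded phases have length $O(\eta)+o(1)$. Here $\eta$ is arbitrary.

*Step 4: averaging.* Multiplying Eq. (9) by $\bar z$ gives

$$\tfrac12\frac{d\rho^2}{d\tau}-js\rho^2\dot\phi=-j\nu\rho^2+j\varepsilon\bar zHe^{-j\omega\tau}.$$

Over a forcing period spent near the route, the last term has mean

$$-\tfrac\varepsilon2\left[h\,(\rho^2-R\rho e^{js\phi})+o(1)\right].$$

On the remaining periods it is $O(\varepsilon)$. Integrating the real part gives the first formula in (11). Dividing the imaginary part by $\rho^2$ and integrating gives the second. ∎

## 3.4. Dissipation and hysteresis

In (II), let $\bar D$ equal $D_L$ below $r_-$, $(D_L+D_U)/2$ between the folds, and $D_U$ above $r_+$. Since $R\rho\sin\phi\,d\phi=r\,dr$, we obtain

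$$-\operatorname{Re}\Gamma=sJ-\Lambda(\rho),\tag{12}$$

where

$$J=\frac1{2\pi}\int_{r_-}^{r_+}(K_U-K_L)\,r\,dr,\qquad \Lambda(\rho)=\frac1\pi\int_0^\pi\bar D(r)\,\frac{\rho^2-R\rho\cos\phi}{r^2}\,d\phi .\tag{13}$$

In (I), the same formula holds with $\bar D=D$ and $J=0$. The function $\Lambda$ is continuous in $(R,\rho)$, and it is positive for $\rho\ge R$.

There is also a geometric form. Let $\alpha(r,\rho)$ be the fraction of the circle $|a|=r$ that lies in the disc $|a-R|<\rho$. When $\bar D$ has bounded variation,

$$\Lambda(\rho)=\int_0^{R+\rho}\alpha(r,\rho)\,d\bar D(r).\tag{14}$$

Indeed, $(\rho^2-R\rho\cos\phi)r^{-2}d\phi$ is the increment of $\arg a$ along the boundary of the disc. Its integral over the arc where $|a|>u$ is $2\pi\alpha(u,\rho)$. Substituting $\bar D(r)=\int_0^rd\bar D(u)$ and exchanging the integrals gives Eq. (14).

In particular, $\Lambda$ is strictly increasing if $\bar D$ is.

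# 4. Classification of the steady-state oscillations

We call a modulation *sustained* if it persists for all time. It need not be periodic.

## 4.1. Stationary oscillations

**Theorem 1.** *Suppose that $D'(r)/r>0$ on a stable branch. Fix a compact part of the branch, and any $A,\sigma$ for which $r|h(r)+2j\sigma|$ is not identically $A$. For small $\varepsilon$, every solution that stays sufficiently near this part converges to a $2\pi/\omega$-periodic solution. Beats on it are therefore transient.*

*Proof.* The equilibria of Eq. (8) satisfy $a=-jA/(h+2j\sigma)$. They are isolated by analyticity.

An invariant simple closed curve cannot enclose a region contained in the domain of $v$, because the flow decreases area. If the domain is an annulus, such a curve might instead surround the hole. In that case, take a circle $|a|=r_0$ in the annulus, inside the curve. The outward flux of $v$ through this circle is $-\pi D(r_0)<0$. The area between the transported circle and the curve then increases, which again contradicts $\operatorname{div}v<0$.

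At $\varepsilon=0$, the branch is a normally attracting surface of fixed points of the period map of Eq. (1). A compact part of such a surface persists as a smooth locally invariant surface. Every orbit that remains near it is asymptotic to an orbit on it [13].

By Eq. (2), the map on the perturbed surface is $a\mapsto a+2\pi\varepsilon[v(a)+O(\varepsilon)]$, with the error estimated in $C^1$. Lemma 1 completes the proof. ∎

## 4.2. Nonlinear beats

**Theorem 2.** *Suppose that a stable branch contains $[0,2R]$ and that $D'(R)<0$. There is $\rho_0>0$ such that, at large detuning of either sign, the response from rest follows the branch and satisfies $\rho_0\le\rho\le R+o(1)$ for all time. It is a sustained beat.*

*Proof.* By Eq. (14), $\Lambda$ is the integral of $D'(|a|)/(2\pi|a|)$ over the disc. Hence

$$\Lambda(\rho)=\frac{D'(R)}{2R}\rho^2+o(\rho^2)\qquad(\rho\to0).$$

Choose $\rho_0<R/3$ with $\Lambda<0$ on $[\rho_0,3\rho_0]$. Near $\rho=R$ we have $\Lambda>0$.

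By Lemma 2, successive beats increase $\rho$ in the first interval and decrease it near $R$. A beat changes $\rho$ by only $O(1/|\sigma|)$, so neither barrier can be crossed. Each beat ends near the branch, so the lemma applies inductively. ∎

For a branch that extends to all amplitudes, sustained beats thus exist for some forcing exactly when $D$ decreases somewhere, apart from the degenerate cases excluded in Theorem 1. For stiff coupling this condition is explicit.

**Corollary 1.** *Fix $0<\chi<\pi/2$ and $\gamma,\gamma_1\ge0$. Put*

$$(k_2,\lambda_2)=N(\cos\chi,\sin\chi),\quad \kappa=\frac{\sin\chi}{N},\quad \lambda_1=\gamma_1\kappa,\quad\lambda=3k\gamma\kappa,\quad B=\frac1{1+8\sin^2\chi}.$$

*On any bounded amplitude range, there is a stable branch starting at $r=0$ when $N$ is large. Theorem 2 applies to it for a suitable $R$ if*

$$\gamma+\sqrt{3(1+\gamma_1)(1+B)}<2.\tag{15}$$

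*Theorem 1 applies if the strict reverse inequality holds.*

*Proof.* The relative displacement $w=r\cos t-y$ satisfies

$$\ddot w+\lambda_2\dot w+k_2w=-r\cos t+ky^3+\lambda y^2\dot y.$$

The periodic inverse of the left side has Fourier multipliers $(k_2-n^2+jn\lambda_2)^{-1}$. Its norm from $L^2$ to the Sobolev space $H^1$ is $O(1/N)$, and its norm to $H^2$ is $O(1)$. The right side is a polynomial map from $H^1$ to $L^2$.

The contraction principle gives a solution with $w=O(1/N)$ in $H^1$, and the same estimate for its $r$-derivatives. Both $y$ and $\dot y$ are uniformly bounded.

The variational equation is $\ddot e+\lambda_2\dot e+k_2e=O(|e|+|\dot e|)$. For large $N$, the form $\dot e^2+2e\dot e+(k_2+\lambda_2)e^2$ is a strict Lyapunov function for it. The branch is therefore stable.

With $u=3kr^2/4$, the right side of the equation for $w$ is

$$r(u-1)\cos t+\tfrac13ru\cos3t+O(1/N).$$

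Eq. (7) then gives

$$D/\kappa=r^2\left[\gamma_1+(1-u)^2+Bu^2+\gamma u\right]+O(1/N)$$

in $C^2$. Since $D'(0)=0$, we have uniformly

$$\frac{D'(r)}{2\kappa r}\to1+\gamma_1-2(2-\gamma)u+3(1+B)u^2 .$$

This quadratic is negative at some $u>0$ exactly when (15) holds. Under the strict reverse inequality it is positive for all $u\ge0$. ∎

For $\lambda=\lambda_1=0$, condition (15) reads $k_2<\sqrt3\,\lambda_2$. The term $B$ comes from the third harmonic. Dropping it would predict sustained beats for every ratio $k_2/\lambda_2$.

## 4.3. Relaxation oscillations

Let the NES be bistable, with $r_+<2R<\bar r-r_-$. The envelope (10) crosses both folds exactly when $\rho_-<\rho<\rho_+$, where

$$\rho_-=\max(R-r_-,\;r_+-R),\qquad \rho_+=R+r_- .$$

This window contains the initial value $\rho=R$.

**Theorem 3.** *Fix a small $\eta>0$. At large detuning, the response from rest, and from all nearby initial states, behaves as follows.*

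*(i) **Transient relaxation.** If $sJ<\Lambda$ on $[\rho_-,\rho_+]$, then eventually $\rho\le\rho_-+\eta$. From rest, the number of beats needed to reach this level is*

$$(1+o(1))\,\frac{|\sigma|}{\pi}\int_{\rho_-+\eta}^{R}\frac{\rho\,d\rho}{\Lambda(\rho)-sJ}.\tag{16}$$

*(ii) **Sustained relaxation.** If*

$$\Lambda(\rho_-)<sJ<\Lambda(\rho_+),\tag{17}$$

*then $\rho$ stays in a compact part of the window, and every beat is a relaxation cycle.*

*(iii) **Modulation pinned at a fold.** If $sJ>\Lambda$ on $[\rho_-,\rho_+]$, then eventually $|\rho-\rho_+|\le\eta$. The modulation is sustained, and the minimum of its envelope stays near $r_-$. Relaxation cycles and beats following U alone each have upper density less than one among all beats.*

*If $\bar D$ is strictly increasing, these cases are exhaustive apart from $sJ=\Lambda(\rho_\pm)$. In case (ii), eventually $|\rho-\rho_*|\le\eta$, where $\rho_*$ is then the unique root of $\Lambda(\rho_*)=sJ$.*

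*Proof.* On compact parts of the window, Lemma 2 and Eq. (12) give

$$\rho_{n+1}^2-\rho_n^2=\frac{2\pi}{|\sigma|}\left[sJ-\Lambda(\rho_n)+o(1)\right],\tag{18}$$

whatever the state of the NES in $\mathcal B$. Consider a fixed compact interval in the window on which $sJ-\Lambda$ does not vanish. The orbit leaves it after finitely many beats, in the direction of that sign. It cannot cross the interval in the other direction, because a beat changes $\rho$ by $O(1/|\sigma|)$.

In (i), apply this to an interval from $\rho_-+\eta/2$ to slightly above $R$. Dividing Eq. (18) by $sJ-\Lambda(\rho_n)$ and summing gives a Riemann sum for (16).

In (ii), continuity gives an interval of positive drift near $\rho_-$ and one of negative drift near $\rho_+$. These trap the orbit. If $\bar D$ is strictly increasing, so is $\Lambda$, and the drift points toward $\rho_*$ from both sides.

In (iii), the drift is positive up to $\rho_+-\eta/2$. Suppose that a beat starts with $\rho$ in $[\rho_++\eta/2,\rho_++\eta]$. During the preceding beat, the envelope exceeded $r_+$ and stayed a fixed distance above $r_-$. By Steps 2 and 3 of Lemma 2, the NES is now on U. Situation (I) applies, and its drift is negative because $\rho>R$. This proves the confinement.

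For the densities in (iii), say that a beat follows a route if it is within $\eta$ of it outside a fraction $\eta$ of the beat. For small $\eta$, Step 4 of Lemma 2 gives constants $c_1,C_1>0$ such that:

- a relaxation cycle raises $\rho^2$ by at least $c_1/|\sigma|$;
- a beat following U lowers it by at least $c_1/|\sigma|$;
- no beat changes it by more than $C_1/|\sigma|$.

Since $\rho$ is bounded, each type has upper density at most $C_1/(C_1+c_1)$. ∎

Theorems 1–3 also hold for Eq. (4), with equilibria in place of periodic solutions and $A=2R|\sigma|$. The proofs are the same, with Eq. (3) replaced by $d|b|^2/d\tau\le|c||a||b|-\lambda_2|b|^2$. The fast field of Eq. (4) has negative divergence. By the Poincaré–Bendixson theorem, that model is bistable whenever its manifold is folded.

### 4.3.1. Case 1: the untruncated system near tuning

Fix $k$ and $\lambda_1$, and put

$$k_2=1-\delta,\quad\lambda_2=\mu\delta,\quad\lambda=3k\ell,\quad\beta^2=\frac{4\delta}{3k},\quad r=\delta\beta\hat r,$$

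$$W(Z)=\mu+\ell Z+j(1-Z),\qquad f(Z)=Z|W(Z)|^2 .$$

For $\ell=0$, the cubic $f$ has two critical points exactly when $\mu<1/\sqrt3$.

**Theorem 4.** *Let $0<\mu<1/\sqrt3$, and fix a sufficiently large bounded range of $\hat r$. For all small $\ell\ge0$ and $\delta>0$, the NES in Eq. (1) is bistable on this range, $\bar D$ is strictly increasing, and $J>0$. Moreover:*

*(a) For large positive detuning, case (ii) holds on a nonempty open interval of $R$.*

*(b) For large negative detuning, case (i) holds for each $R$ admitted in Theorem 3.*

*(c) If $\mu$ is small, case (iii) also holds on an open interval of $R$ for large positive detuning.*

*Proof. Step 1: bistability.* Put $b=(y-j\dot y)e^{-jt}/\beta$ in Eq. (5). Its period map becomes $\mathrm{id}+2\pi\delta\tilde v$, where

$$\tilde v=v_0+O(\delta),\qquad v_0=-\tfrac12\left[W(|b|^2)b+j\hat r\right].$$

The estimate holds with all derivatives on compact sets. By Eq. (3), every orbit enters a disc whose radius is independent of $\delta$.

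With $Z=|b|^2$, the field $v_0$ has divergence $-(\mu+2\ell Z)$ and Jacobian determinant $f'(Z)/4$. Lemma 1, applied uniformly on the compact range of $\hat r$, shows that every orbit converges to a zero of $\tilde v$.

The zeros of $v_0$ form the curve $b=-j\hat r/W$, $\hat r^2=f(Z)$. The derivative of $v_0$ in $(b,\hat r)$ has rank two along it. For $\hat r>0$, the variations $jb$ of $b$ and $1$ of $\hat r$ give $-\hat r/2$ and $-j/2$. At $\hat r=0$, the derivative in $b$ is invertible.

The zeros of $\tilde v$ therefore form a $C^2$-close curve with exactly two folds. The determinant of $D_b\tilde v$ vanishes only at these folds. On the outer arcs it is positive, and the trace is uniformly negative, so the multipliers lie inside the unit circle. Outside the fold interval there is only one zero. This proves bistability.

*Step 2: the impedance.* If $\hat y$ is the complex amplitude of the first harmonic of $y$, Eq. (6) gives $h=\lambda_1+c(1-\hat y/r)$. Hence $\delta h\to1/W$ in $C^1$ along the curve.

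Measure amplitudes in units of $\delta\beta$, and $D,J,\Lambda$ in units of $\delta\beta^2$. In the limit,

$$D=Z(\mu+\ell Z),\qquad J=\frac1{2\pi}\int_{r_-}^{r_+}(Z_U-Z_L)(Z_U+Z_L-1)\,d\ln r,\tag{19}$$

where $Z_L<Z_M<Z_U$ are the roots of $f(Z)=r^2$.

The limiting $D$ has positive derivative in $Z$. By $C^1$ convergence, the exact $D$ also increases along the curve. Near $r=0$ this follows from $D'/r=2\operatorname{Re}h+r\operatorname{Re}h'$. Thus $\bar D$ is strictly increasing.

The remaining claims are strict inequalities between continuous quantities. It suffices to prove them at $\delta=\ell=0$.

*Step 3: the hysteresis term can exceed the dissipation.* Let $\Delta$ be the distance between the critical points of $f$. An affine change takes $f$ to $x^3-3x$, for which the outer roots differ by $(12-3x_M^2)^{1/2}$ with $|x_M|\le1$. Consequently

$$\tfrac32\Delta\le Z_U-Z_L\le\sqrt3\,\Delta .\tag{20}$$

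The three roots sum to $2$. Hence $q=Z_U+Z_L-1=1-Z_M$ runs between the positive numbers

$$q_{1,2}=\tfrac13\left(1\mp\sqrt{1-3\mu^2}\right).$$

Since $r^2=(1-q)(\mu^2+q^2)$, Eqs. (19) and (20) give

$$J\ge\frac{3\Delta}{8\pi}\int_{q_1}^{q_2}q\,g(q)\,dq>0,\qquad g=\frac{d\ln r^2}{dq}=\frac{2q}{\mu^2+q^2}-\frac1{1-q}.\tag{21}$$

Here $g>0$ on $(q_1,q_2)$. Since $\Lambda>0$, this proves (b).

Take $R=R_0=(r_++r_-)/2$, so that $\rho_-=(r_+-r_-)/2$. Then $\alpha(r,\rho_-)$ vanishes outside $(r_-,r_+)$. Using $\arcsin x\le\operatorname{artanh}x$, we get

$$\alpha\le\frac1\pi\arcsin\frac{\rho_-}{R_0}\le\frac1{2\pi}\ln\frac{r_+}{r_-}.\tag{22}$$

Between the folds, $\bar D=\mu(2-Z_M)/2$ rises by $\mu\Delta/2$. Eqs. (14), (21) and (22) give

$$J-\Lambda(\rho_-)\ge\frac{3\Delta}{8\pi}\int_{q_1}^{q_2}\left(q-\frac\mu3\right)g(q)\,dq .\tag{23}$$

If $\mu\ge1/2$, then $q_1\ge\mu/3$, and the integral is positive.

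If $\mu<1/2$, consider the interval $[q_1,2\mu/3-q_1]$, which is symmetric about $\mu/3$. Because $q_1\ge\mu^2/2$, its points satisfy both $q\le2\mu/3$ and $q\le2/9<q_2$. On it,

$$g'=\frac{2(\mu^2-q^2)}{(\mu^2+q^2)^2}-\frac1{(1-q)^2}\ge\frac{90}{169\mu^2}-\frac{81}{49}>0 .$$

Its contribution to (23) is therefore nonnegative, and the remaining contribution is positive. So $J>\Lambda(\rho_-)$ at $R_0$, for every $\mu$ in the stated range.

*Step 4: choice of forcing.* As $R\to\infty$, $\alpha(r,\rho_-)\to\pi^{-1}\arccos(r_-/r)$ for $r>r_-$. Since $\bar D$ is unbounded, Fatou's lemma gives $\Lambda(\rho_-)\to\infty$.

Let $R_1>R_0$ be the first value at which $\Lambda(\rho_-)=J$. There $\Lambda(\rho_+)>J$. Thus (17) holds for $R$ slightly below $R_1$, which proves (a).

Finally, let $\mu\to0$ with $R$ fixed. The lower bound (21) stays away from zero, while $\Lambda\le\bar D(R+\rho)=O(\mu)$. This proves (c). ∎

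### 4.3.2. Case 2: the first-harmonic model at the parameters of [9]

Take Eq. (4) with $k=k_2=0.5$ and $\lambda=\lambda_1=\lambda_2=0.1$. Use $W$ and $f$ with $\mu=1/5$, $\ell=1/15$ and $Z=0.75|b|^2$. Multiply the primary amplitudes by $\sqrt{0.78}$, so that $r^2=f(Z)$. Then $h=0.2-0.5j+(0.48+0.2j)/W$, and

$$D=0.2r^2+E(Z),\qquad E=0.296Z-0.168Z^2,\qquad r^2K=-0.5r^2-0.44Z+\tfrac{37}{75}Z^2 .$$

The folds are at $(Z,r)\approx(0.3655,0.4069)$ and $(0.9442,0.2612)$. Thus $\Delta\approx0.5787$, and the roots sum to $S\approx1.9646$. Three consequences follow.

*Beats on the lower branch are transient.* Both $f$ and $E$ increase on that branch, so Theorem 1 applies.

*Sustained relaxation oscillations exist.* We have

$$J=\frac1{2\pi}\int_{r_-}^{r_+}(Z_U-Z_L)\left[\tfrac{37}{75}(S-Z_M)-0.44\right]d\ln r .$$

The bracket lies between $0.06$ and $0.35$. By the symmetry of a cubic, the mean of $Z_M$ with respect to $d(r^2)$ is $S/3$. Using Eq. (20), and $d\ln r\ge d(r^2)/(2r_+^2)$ for the lower bound, we get

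$$0.008<J<0.025 .$$

Between the folds, $\bar D=0.2r^2-E(Z_M)/2+\text{const}$, and $E'(Z_M)<0.174$. At $R=R_0$, Eqs. (14) and (22) give

$$\Lambda(\rho_-)\le0.2\rho_-^2+\frac{0.087\Delta}{2\pi}\ln\frac{r_+}{r_-}<0.005 .$$

Eqs. (7) and (13) give $\Lambda(\rho_+)\ge0.1\rho_+^2>0.035$. So (17) holds for large positive $\sigma$. In the original units, this forcing is $A\approx0.756\,\sigma$.

*The forcing ratios used in [9] lie in the transient class.* The function $\bar D-0.04r^2$ increases below $r_-$. It also increases above $r_+$, where $Z>1.23$ and $0.16f'+E'>0$. It jumps upward at both folds, and its total decrease between them is less than $0.001$. Hence $\Lambda\ge0.04\rho^2-0.001$.

The ratios $A/\sigma=10/3.14$ and $10/2$ both give $\rho_->1.14$. Then $\Lambda>0.05>J$ throughout the window, and case (i) holds at large detuning.

# 5. Energy transfers on different time scales

## 5.1. Stationary oscillations

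On a branch, the mean power passed from the primary system to the coupling and the NES is

$$\varepsilon\langle F\dot x_1\rangle=\tfrac\varepsilon2\left[D(r)-\lambda_1r^2\right]>0 .$$

The absence of energy transfer reported in [9] should therefore be read as an absence of slow modulation. A constant mean flux remains.

The fast variation of the NES amplitude has no threshold. For $y=\operatorname{Re}(\hat ye^{jt})$, the nonlinear terms of Eq. (5) contain the unbalanced third harmonic $\frac14(k+j\lambda)\hat y^3$. Thus $(y-j\dot y)e^{-jt}$ is nonconstant on every branch, for every $r>0$.

## 5.2. Nonlinear beats

Eq. (11) gives the first correction to the modulation period $2\pi/(\varepsilon|\sigma|)$ of [9]. At small amplitude, Eq. (8) has the complex rate $-j\sigma-h(0)/2$, where

$$h(0)=\lambda_1+\frac{jc}{c+j}.$$

For the beat example of [9], $\varepsilon=0.001$, $\sigma=3.5$ and $h(0)=0.1+(5-12j)/13$. This linear estimate gives a period of about $2070$. That paper predicts $1800$ and reports a simulated value of $2150$. The same estimate gives a decay factor of about $0.61$ per beat.

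## 5.3. Relaxation oscillations

The free part of the primary motion has energy $\rho^2/2$. By Eq. (18), to leading order each relaxation cycle adds $\pi sJ/|\sigma|$ to this energy through hysteresis, and removes $\pi\Lambda/|\sigma|$ through dissipation.

The quantity $J$ depends only on the NES. It measures the area of the loop traced by the reactive part $K$ of the impedance. When $J>0$, the loop feeds the modulation for forcing above resonance and drains it for forcing below resonance. This accounts for the asymmetry in Theorem 4.

# 6. Conclusions

An interval or a loop traced on the invariant manifold need not represent a steady state. Sustained beats on one branch are governed by the monotonicity of the dissipated power. At large detuning, sustained relaxation oscillations are governed by the balance $sJ=\Lambda(\rho)$. An excess of hysteretic input pins the modulation at a fold. All these regimes have been shown to occur in the untruncated equations.

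The results have three limits.

1. The smallness thresholds are not computed, so the particular finite-parameter runs in [9] are not certified to be transient.
2. Bistability of the untruncated NES is proved near tuning. Elsewhere it is a hypothesis of Theorem 3, although it holds for every folded first-harmonic model.
3. Case (i) excludes lasting cycles that cross both folds by a fixed margin. It does not exclude smaller oscillations or those that graze a fold.

# References

[1] A.F. Vakakis, O.V. Gendelman, L.A. Bergman, D.M. McFarland, G. Kerschen, Y.S. Lee, *Nonlinear Targeted Energy Transfer in Mechanical and Structural Systems*, Springer, 2008.

[2] L.I. Manevitch, The description of localized normal modes in a chain of nonlinear coupled oscillators using complex variables, Nonlinear Dyn. 25 (2001) 95–109.

[3] Y. Starosvetsky, O.V. Gendelman, Strongly modulated response in forced 2DOF oscillatory system with essential mass and potential asymmetry, Physica D 237 (2008) 1719–1733.

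[4] E. Gourc, G. Michon, S. Seguy, A. Berlioz, Experimental investigation and design optimization of targeted energy transfer under periodic forcing, J. Vib. Acoust. 136 (2014) 021021.

[5] X. Kong, H. Li, C. Wu, Dynamics of 1-dof and 2-dof energy sink with geometrically nonlinear damping: application to vibration suppression, Nonlinear Dyn. 91 (2018) 733–754.

[6] B. Bergeot, Scaling law for the slow flow of an unstable mechanical system coupled to a nonlinear energy sink, J. Sound Vib. 503 (2021) 116109; arXiv:2512.14943.

[7] E. Gourc, P.-O. Mattei, R. Côte, M. Capaldo, Increasing dynamic range of nonlinear energy sinks by using geometric nonlinear damping, J. Theor. Comput. Appl. Mech. (2026), doi:10.46298/jtcam.13289.

[8] L. Huang, S. Lu, W. Ma, Modal interactions between a linear oscillator and a nonlinear absorber: multiscale energy transfers, arXiv:2401.16869.

[9] L. Huang, X. Yang, Multiscale energy transfers in a forced two-DOF oscillatory system with a grounded nonlinear energy sink, arXiv:2411.09931.

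[10] L.S. Pontryagin, L.V. Rodygin, Approximate solution of a system of ordinary differential equations involving a small parameter in the derivatives, Soviet Math. Dokl. 1 (1960) 237–240.

[11] A. Fidlin, O. Drozdetskaya, On the averaging in strongly damped systems: the general approach and its application to asymptotic analysis of the Sommerfeld effect, Procedia IUTAM 19 (2016) 43–52.

[12] M. Benaïm, M.W. Hirsch, Chain recurrence in surface flows, Discrete Contin. Dyn. Syst. 1 (1995) 1–16.

[13] K. Nipp, D. Stoffer, *Invariant Manifolds in Discrete and Continuous Dynamical Systems*, European Mathematical Society, 2013.
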